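\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amssymb,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FSet}{\mathcal{F}(G)}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Til}{\mathcal{T}}
\newcommand{\Maps}{\mathcal{M}}
\newcommand{\NMaps}{\mathcal{N}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\defect}{\operatorname{def}}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
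\newcommand{\vertG}[1]{\vertiii{#1}_G}
\newcommand{\vertsup}[1]{\vertiii{#1}_\infty}

\title[Additive realizations of almost additive set maps]{Additive realizations of almost additive set maps\\and their optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A15, 37A30, 46B42; Secondary 37D35, 37B10.}
\keywords{Countable amenable group; non-additive set map; ergodic theorems; quasi-Bernoulli measure}

\begin{document}

\begin{abstract}
We prove that almost additive and asymptotically additive set maps coincide over every countable amenable group, in a quantitative form with optimal constants. Briceño and Iommi had obtained the equivalence for residually finite groups. We also characterize Riesz-almost additive set maps, determine the Banach lattices in which they exhaust the almost additive ones, and deduce a pointwise ergodic theorem in $L^1$. For sequences, we find the optimal error of an additive realization. When the defect is bounded, this error can be made to grow arbitrarily slowly, but it cannot always be made bounded. In particular, we construct a quasi-Bernoulli measure that is not Gibbs for any continuous potential, answering a question of Cuneo.
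\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Birkhoff sums $f_n=\sum_{i<n}f\circ T^i$ of an observable are exactly the solutions of the equation $f_{n+m}=f_n+f_m\circ T^n$. Many quantities of interest solve it only up to an error. Examples are logarithms of norms of products of positive matrices and logarithms of measures of cylinders. The same happens over a group, with finite-volume energies or numbers of percolation clusters. One would like to know when such a quantity is a Birkhoff sum plus a lower order term, and how small that term can be.

Barreira \cite{barreira} and Mummert \cite{mummert} studied sequences for which the error is uniformly bounded. These are asymptotically additive in the sense of Feng and Huang \cite{FH}, and Cuneo \cite{cuneo} proved that every asymptotically additive sequence is within $o(n)$ of the Birkhoff sums of a single function. Over amenable groups, ergodic theorems for almost additive functions of finite sets were obtained by Pogorzelski and Schwarzenberger \cite{PS} and by Pogorzelski \cite{pog}.

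Briceño and Iommi \cite{BI1,BI2} placed these notions in a common framework. Let $G$ be a countable amenable group and $\pi$ a uniformly bounded representation of $G$ on a complete semi-normed space $V$. They consider bounded equivariant maps $\varphi\colon\FSet\to V$ on the non-empty finite subsets of $G$, with the semi-norm $\vertG{\varphi}=\limsup_{F\to G}\|\varphi(F)\|/|F|$. The additive maps are those of the form $Sv\colon F\mapsto S_Fv=\sum_{g\in F}\pi(g^{-1})v$. An \emph{error bound} for $\varphi$ is a bounded invariant set map $b\geq0$ such that
\[
\Big\|\varphi(F)-\sum_{E\in\Part}\varphi(E)\Big\|\leq\sum_{E\in\Part}b(E)
\]
for every $F$ and every monotone invariant partition $\Part$ of $F$ (see \S\ref{sec:prelim} for definitions). The map $\varphi$ is \emph{almost additive} if it has an error bound with $\vertG{b}=0$. Put
\[
\dist(\varphi)=\inf_{v\in V}\vertG{\varphi-Sv},\qquad
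\defect(\varphi)=\inf\{\vertG{b}: b\text{ is an error bound for }\varphi\}.
\]
The map is \emph{asymptotically additive} if $\dist(\varphi)=0$, and $v$ is an \emph{additive realization} of $\varphi$ if $\vertG{\varphi-Sv}=0$.

The main theorem of \cite{BI2} says that asymptotic additivity implies almost additivity, and that the converse is true when $G$ is residually finite. This leaves out groups as simple as $\mathbb{Q}$, and all infinite simple amenable groups. Our first result removes the hypothesis and makes the equivalence quantitative.

\begin{restatable}{thm}{thmone}\label{thm:main}
Let $G$ be a countable amenable group, $\pi$ a uniformly bounded representation of $G$ on a complete semi-normed space $V$, and $\varphi\colon\FSet\to V$ a bounded and $G$-equivariant set map. Then
\[
\dist(\varphi)\leq\defect(\varphi)\leq2\dist(\varphi),
\]
and the following are equivalent: $\varphi$ is almost additive; $\varphi$ is asymptotically additive; $\varphi$ has an additive realization. For every infinite $G$, both constants are optimal.
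\end{restatable}

The proof in \cite{BI2} averages over the translates of a periodic tiling. We average an exact tiling of Downarowicz, Huczek, and Zhang \cite{DHZ} against an invariant mean, after trimming its shapes so that the resulting partitions are monotone invariant. The idea of averaging over many Ornstein--Weiss quasi-tilings \cite{OW} is already present in \cite{PS,pog}.

The second half of the main theorem of \cite{BI2} concerns \emph{Riesz-almost additivity}, where the error is measured in the order $\ll$ of a lattice. It is shown there that this property implies almost additivity, that the converse fails in $L^1[0,1]$, and that the converse holds for unital representations on bounded functions. We characterize the property, and also the lattices in which the converse holds. Below, $A_F=S_F/|F|$.

\begin{restatable}{thm}{thmtwo}\label{thm:riesz}
Let $G$ be a countable amenable group and $V$ a Banach lattice. Let $\pi$ be a uniformly bounded representation by lattice automorphisms of $V$, and $\varphi$ a bounded and $G$-equivariant set map.
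\begin{enumerate}
\item[(i)] $\varphi$ is Riesz-almost additive if and only if there are $v\in V$ and a positive, bounded, equivariant, sub-additive set map $\zeta$ with $\vertG{\zeta}=0$ such that $|\varphi(F)-S_Fv|\ll\zeta(F)$ for all $F$.
\item[(ii)] Suppose that the invariant vectors generate a dense ideal. Then $\varphi$ is Riesz-almost additive if and only if there are $v\in V$, $u\in V^+$, and a bounded invariant set map $b\geq0$ with $\vertG{b}=0$ such that
\[
|\varphi(F)-S_Fv|\ll b(F)\,A_Fu\qquad\text{for all }F\in\FSet.
\]
\item[(iii)] Suppose that $G$ is infinite. Almost additivity and Riesz-almost additivity coincide for all such $\pi$ if and only if every norm bounded sequence in $V$ is order bounded.
\end{enumerate}
\end{restatable}

As a consequence, the ergodic theorems of \cite{BI2} apply to almost additive set maps over any countable amenable group. Moreover, Riesz-almost additive set maps obey a pointwise ergodic theorem in $L^1$, with no $L^\infty$ assumption (see \S\ref{sec:ergodic}).

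Theorem~\ref{thm:main} gives an error $o(|F|)$, and it is natural to ask for its true size. We answer this for sequences; we do not obtain rates for general groups. Let $U$ be a linear contraction of a Banach space $V$, write $S_n=\sum_{i<n}U^i$, and let $(C_n)_{n\geq1}$ be positive and non-decreasing. We consider sequences $(f_n)_{n\geq1}$ in $V$ with
\begin{equation}\label{eq:seq}
\|f_{n+m}-f_n-U^nf_m\|\leq C_n+C_m\qquad\text{for all }n,m\geq1.
\end{equation}
For bounded continuous functions, \cite[Proposition~6.3]{BI2} gives asymptotic additivity under the de Bruijn--Erd\H{o}s condition $\sum C_n/n^2<\infty$ \cite{dBE}, and \cite[Question~6.4]{BI2} asks whether $C_n=o(n)$ is enough. It is not. Set
\[
B_n=n\sum_{k\geq n}\frac{C_k}{k(k+1)}.
\]

\begin{restatable}{thm}{thmthree}\label{thm:rate}
Let $(C_n)_n$ be positive and non-decreasing.
\begin{enumerate}
\item[(i)] If $\sum C_n/n^2=\infty$, some real sequence satisfies \eqref{eq:seq} with $U=\operatorname{id}$ and is not asymptotically additive.
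\item[(ii)] If $\sum C_n/n^2<\infty$ and $C_n\to\infty$, then for every sequence satisfying \eqref{eq:seq} there is $f\in V$ with
\[
\|f_n-S_nf\|\leq600\,B_n\qquad\text{for all }n.
\]
This is optimal up to the constant: for some real sequence satisfying \eqref{eq:seq}, the unique additive realization has error at least $B_n/2$ for all $n$.
\item[(iii)] If $(C_n)_n$ is bounded, then for every sequence satisfying \eqref{eq:seq} and every $\omega_n\to\infty$ there is $f\in V$ with $\|f_n-S_nf\|=O(\omega_n)$.
\end{enumerate}
\end{restatable}

It remains to decide whether $O(\omega_n)$ can be replaced by $O(1)$ in (iii). For sequences of continuous functions with bounded variation, this is a question of Cuneo \cite[\S4.2]{cuneo}. A positive answer would imply that every quasi-Bernoulli measure is Gibbs for a continuous potential, which was asked in \cite{MO}. H\"older potentials do not suffice, by Bárány, Käenmäki, and Morris \cite[Example~2.10]{BKM} and Holanda and Santana \cite{HS}. On the other hand, bounded measurable potentials do suffice almost everywhere \cite{CRH,CCCR}. The continuous case is recorded as open for full shifts in \cite[Questions~A and~B]{HS}, and we know of no later solution. The answer is negative.

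\begin{restatable}{thm}{thmfour}\label{thm:gibbs}
Let $X$ be the one-sided or two-sided full shift on two symbols. There is a function $q$ on binary words, with $|q(uv)-q(u)-q(v)|\leq12$ for all words $u,v$, such that the functions $f_n(x)=q(x_0\cdots x_{n-1})$ satisfy
\[
\sup_n\|f_n-S_nf\|_\infty=\infty\qquad\text{for every }f\in\mathcal{C}(X).
\]
Moreover, $(f_n)_n$ has no additive realization with the Bowen property, and $X$ carries a fully supported invariant quasi-Bernoulli measure that is not Gibbs for any continuous potential.
\end{restatable}

\section{Preliminaries}\label{sec:prelim}

We use the definitions of \cite{BI2}. Throughout, $G$ is a countable amenable group with identity $1_G$.

\subsection{Amenable groups and tilings}

For $K\in\FSet$ and $\delta>0$, a set $F\in\FSet$ is {\bf $(K,\delta)$-invariant} if $|KF\Delta F|\leq\delta|F|$. This property is unchanged by right translation of $F$. A statement holds for all {\bf sufficiently invariant} sets if it holds for all $(K,\delta)$-invariant sets, for some $(K,\delta)$. For a real set map $r$, we write
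\[
\limsup_{F\to G}r(F)=\inf_{(K,\delta)}\sup\{r(F):F\text{ is }(K,\delta)\text{-invariant}\}.
\]
If $K'\supseteq K\cup\{1_G\}$, a $(K',\delta)$-invariant set is $(K,2\delta)$-invariant and has at least $|K'|/(1+\delta)$ elements. So finitely many invariance requirements can be merged into one, and $|F|\to\infty$ as $F\to G$ when $G$ is infinite. For $L\in\FSet$, put
\[
\partial_LF=\{x\in F:Lx\not\subseteq F\}.
\]
Since $|\partial_LF|\leq|L|\,|LF\Delta F|$, we have $|\partial_LF|/|F|\to0$ as $F\to G$.

Write $F\succeq E$ if $F$ is $(K,\delta)$-invariant for every pair $(K,\delta)$ for which $E$ is. This relation is reflexive and transitive, and it is unaffected by right translation of either set. A partition $\Part$ of $F$ is {\bf monotone invariant} if $F\succeq E$ for all $E\in\Part$. We say that $E$ has {\bf trivial stabilizer} if $hE=E$ forces $h=1_G$.

\begin{lemma}[{\cite[Lemma~4.9]{BI2}}]\label{lem:domination}
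If $E\in\FSet$ has trivial stabilizer, then $F\succeq E$ for every $\big(EE^{-1},\frac1{|E|(|E|+1)}\big)$-invariant set $F$. In particular, $F\succeq\{x\}$ for all $F\in\FSet$ and $x\in G$.
\end{lemma}

\begin{theorem}[{\cite[Theorem~4.3]{DHZ}}]\label{thm:DHZ}
If $G$ is infinite, then for every $(K,\delta)$ there are $(K,\delta)$-invariant sets $T_1,\dots,T_k\in\FSet$ and subsets $Z_1,\dots,Z_k$ of $G$ such that $G=\bigsqcup_{i=1}^k\bigsqcup_{c\in Z_i}T_ic$.
\end{theorem}

\subsection{Set maps and weak forms of additivity}

Let $\pi$ be a representation of $G$ on a complete semi-normed space $V$ with $\sup_g\|\pi(g)\|<\infty$, and let $\Fix(\pi)$ be the space of invariant vectors. A set map $\varphi\colon\FSet\to V$ is {\bf $G$-equivariant} if $\varphi(Fg)=\pi(g^{-1})\varphi(F)$, and {\bf bounded} if $\vertsup{\varphi}:=\sup_F\|\varphi(F)\|/|F|<\infty$. These maps form the space $\Maps$, and $\NMaps=\{\varphi\in\Maps:\vertG{\varphi}=0\}$. For the trivial representation on $\R$, where equivariance means invariance, we write $\Maps_\R$ and $\NMaps_\R$. Given a partition $\Part$ of $F$, set
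\[
\Delta(\varphi,\Part)=\varphi(F)-\sum_{E\in\Part}\varphi(E).
\]
This quantity does not change when an additive map is added to $\varphi$. We will use the following generalization of Cuneo's theorem.

\begin{theorem}[{\cite[Theorem~1]{BI1}}]\label{thm:realization}
Every $\varphi\in\Maps$ with $\dist(\varphi)=0$ has an additive realization.
\end{theorem}

Suppose now that $V$ is a Banach lattice, with order $\ll$ and positive cone $V^+$. A map $\varphi\in\Maps$ is {\bf Riesz-almost additive} if there is $\xi\in\NMaps$ such that
\[
|\Delta(\varphi,\Part)|\ll\sum_{E\in\Part}\xi(E)
\]
for all monotone invariant partitions $\Part$. The trivial partition shows that $\xi$ is positive. Taking norms shows that $\varphi$ is almost additive, with error bound $b(F)=\sup_g\|\xi(Fg)\|$. We call $\zeta\in\Maps$ {\bf sub-additive} if $\zeta(F)\ll\sum_{E\in\Part}\zeta(E)$ for every $F$ and every monotone invariant partition $\Part$ of $F$.

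\section{Relations between forms of additivity}

\subsection{Averaging over monotone invariant partitions}

If $hE=E$ and $F\succeq E$, then $hF=F$. Thus a tile with a non-trivial stabilizer is not allowed in a monotone invariant partition of a typical F{\o}lner set. Removing five points is enough to avoid this.

\begin{lemma}\label{lem:trim}
Every sufficiently large finite set $T\subseteq G$ contains a set $D$ with $|D|=5$ such that $T\setminus D$ has trivial stabilizer.
\end{lemma}

\begin{proof}
Let $n=|T|>5$. Suppose that $|D|=5$ and $h(T\setminus D)=T\setminus D$ with $h\neq1_G$. Then $h\in TT^{-1}$, which leaves at most $n^2$ choices of $h$. Let $T_h$ be the union of the orbits $\langle h\rangle x$ contained in $T$. The set $T\setminus D$ is obtained from $T_h$ by deleting orbits contained in $D$. Each orbit has at least two points, so at most two are deleted. Hence at most $n^2(n+1)^2$ sets $D$ fail, and this is less than $\binom n5$ for large $n$.
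\end{proof}

\begin{proposition}\label{prop:average}
Let $G$ be infinite, $K\in\FSet$, and $\delta>0$. There are $L\in\FSet$ and a function $p\colon\FSet\to[0,1]$, invariant under right translation, with the following properties.
\begin{enumerate}
\item[(a)] For every $x\in G$ we have $\sum_{E\ni x}p(E)=1$, and $E\subseteq Lx$ whenever $x\in E$ and $p(E)>0$.
\item[(b)] $p(\{1_G\})\leq\delta$, and every $E$ with $p(E)>0$ is a singleton or is $(K,\delta)$-invariant.
\item[(c)] For every sufficiently invariant $F$ there is a probability vector $\lambda_F$ on the monotone invariant partitions of $F$ such that, for every representation and every equivariant set map $\psi$,
\begin{equation}\label{eq:average}
\sum_\Part\lambda_F(\Part)\sum_{E\in\Part}\psi(E)=S_F\langle\psi\rangle+R_F(\psi),
\end{equation}
where
\[
\langle\psi\rangle=\sum_{E\ni1_G}p(E)\frac{\psi(E)}{|E|},\qquad
R_F(\psi)=\sum_{x\in\partial_LF}\ \sum_{\substack{E\ni x\\E\not\subseteq F}}p(E)\Big(\psi(\{x\})-\frac{\psi(E)}{|E|}\Big).
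\]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:DHZ} with very invariant, and therefore very large, shapes $T_i$. Let $D_i\subseteq T_i$ be given by Lemma~\ref{lem:trim}, and put $T_i'=T_i\setminus D_i$. Since
\[
|KT_i'\Delta T_i'|\leq|KT_i\Delta T_i|+5|K|+5,
\]
we may assume that each $T_i'$ is $(K,\delta)$-invariant and that $|T_i|\geq\max\{7,5/\delta\}$. Let $\Til$ be the partition of $G$ into the sets $T_i'c$ and the singletons $\{dc\}$, with $c\in Z_i$ and $d\in D_i$. For $g\in G$, let $\Til_g$ be the partition $\{E:Eg\in\Til\}$.

Fix a left invariant, finitely additive probability measure $\mathfrak m$ defined on all subsets of $G$, and set
\[
p(E)=\mathfrak m(\{g:Eg\in\Til\}).
\]
Left invariance of $\mathfrak m$ gives $p(Eh)=p(E)$. Put $L=\bigcup_iT_iT_i^{-1}$. The member $E_{g,x}$ of $\Til_g$ that contains $x$ is a subset of $Lx$. So it takes finitely many values as $g$ varies, and (a) follows. For (b), note that $1=\sum_i|T_i|\,\mathfrak m(Z_i)$, whence
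\[
p(\{1_G\})=\mathfrak m\Big(\bigcup_iD_iZ_i\Big)=5\sum_i\mathfrak m(Z_i)\leq\delta.
\]

By Lemma~\ref{lem:domination}, every sufficiently invariant $F$ satisfies $F\succeq T_i'$ for all $i$. For such $F$, let $\Part_g$ consist of the members of $\Til_g$ contained in $F$, together with the singletons of the remaining points of $F$. This partition is monotone invariant. Define $\lambda_F(\Part)=\mathfrak m(\{g:\Part_g=\Part\})$.

We have $\sum_{E\in\Part_g}\psi(E)=\sum_{x\in F}\psi_{g,x}$, where $\psi_{g,x}=\psi(E_{g,x})/|E_{g,x}|$ if $E_{g,x}\subseteq F$, and $\psi_{g,x}=\psi(\{x\})$ otherwise. The second case occurs only for $x\in\partial_LF$. All these functions of $g$ take finitely many values, and integrating them against $\mathfrak m$ gives
\[
\sum_\Part\lambda_F(\Part)\sum_{E\in\Part}\psi(E)=\sum_{x\in F}\sum_{E\ni x}p(E)\frac{\psi(E)}{|E|}+R_F(\psi).
\]
By equivariance of $\psi$ and invariance of $p$, the sum over $E\ni x$ equals $\pi(x^{-1})\langle\psi\rangle$.
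\end{proof}

We record two consequences for $\psi\in\Maps$. First,
\begin{equation}\label{eq:remainder}
\|R_F(\psi)\|\leq2\vertsup{\psi}\,|\partial_LF|.
\end{equation}
Second, by (b), $\|\langle\psi\rangle\|$ is at most $\delta\vertsup{\psi}$ plus the supremum of $\|\psi(E)\|/|E|$ over $(K,\delta)$-invariant sets. So, given $\psi$ and $\epsilon>0$, we can choose $(K,\delta)$ such that
\begin{equation}\label{eq:small}
\|\langle\psi\rangle\|\leq\vertG{\psi}+\epsilon.
\end{equation}

\subsection{Almost additivity is equivalent to asymptotic additivity}

The next lemma is a variant of \cite[Lemma~4.6]{BI2}.

\begin{lemma}\label{lem:envelope}
Let $r\colon\FSet\to[0,\infty)$ be invariant with $\sup r<\infty$, and put $r^*(E)=\sup\{r(F):F\succeq E\}$. Then $r^*$ is invariant, $r\leq r^*\leq\sup r$, and $r^*(F)\leq r^*(E)$ whenever $F\succeq E$. Moreover, $\limsup_{F\to G}r^*(F)=\limsup_{F\to G}r(F)$.
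\end{lemma}

\begin{proof}
The first assertions follow from the properties of $\succeq$. By the definition of $\succeq$, the functions $r$ and $r^*$ have the same supremum over the $(K,\delta)$-invariant sets, for every $(K,\delta)$.
\end{proof}

\thmone*

\begin{proof}
Fix $v\in V$, and put $\eta=\varphi-Sv$ and $r(F)=\sup_g\|\eta(Fg)\|/|F|$. Then $\limsup_{F\to G}r(F)=\vertG{\eta}$. For a monotone invariant partition $\Part$ of $F$,
\[
\|\Delta(\varphi,\Part)\|=\|\Delta(\eta,\Part)\|\leq|F|r^*(F)+\sum_{E\in\Part}|E|r^*(E)\leq\sum_{E\in\Part}2|E|r^*(E).
\]
So $b(E)=2|E|r^*(E)$ is an error bound with $\vertG{b}=2\vertG{\varphi-Sv}$. This proves that $\defect(\varphi)\leq2\dist(\varphi)$, and also that a map with an additive realization is almost additive.

If $G$ is finite, the only sufficiently invariant set is $G$. The invariant vector $\varphi(G)/|G|$ is then an additive realization, so $\dist(\varphi)=0$. Suppose that $G$ is infinite, and let $b$ be any error bound for $\varphi$. Given $\epsilon>0$, apply Proposition~\ref{prop:average} in such a way that $\langle b\rangle\leq\vertG{b}+\epsilon$. For sufficiently invariant $F$, Equation~\eqref{eq:average} gives
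\[
\varphi(F)-S_F\langle\varphi\rangle=\sum_\Part\lambda_F(\Part)\Delta(\varphi,\Part)+R_F(\varphi).
\]
We bound each $\Delta(\varphi,\Part)$ by means of $b$, and use \eqref{eq:average} for $b$ together with \eqref{eq:remainder}. This yields
\[
\|\varphi(F)-S_F\langle\varphi\rangle\|\leq|F|\langle b\rangle+2\big(\vertsup{b}+\vertsup{\varphi}\big)|\partial_LF|.
\]
Dividing by $|F|$ and letting $F\to G$, we get $\dist(\varphi)\leq\vertG{b}+\epsilon$. Hence $\dist(\varphi)\leq\defect(\varphi)$. In particular, almost additive maps are asymptotically additive, and Theorem~\ref{thm:realization} closes the cycle of implications.

For optimality, let $G$ be infinite and act trivially on $\ell^1(\N)$, with unit vectors $\mathbf e_n$. Let $\varphi(F)=|F|(\mathbf e_{|F|}-\mathbf e_1)$. For every $v\in\ell^1(\N)$,
\[
\vertG{\varphi-Sv}=\lim_{n\to\infty}\|\mathbf e_n-\mathbf e_1-v\|=1+\|\mathbf e_1+v\|.
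\]
Thus $\dist(\varphi)=1$ in $\ell^1(\N)$. The map $\varphi$ also takes values in the closed hyperplane of sequences with sum zero, and in that space $\dist(\varphi)=2$. The number $\defect(\varphi)$ is the same in both spaces, so it equals $2$ by the inequalities just proved. Each inequality is therefore an equality in one of the two spaces.
\end{proof}

\subsection{Riesz-almost additivity and realizations with an error in order}

\thmtwo*

We prove (i) and (ii) here, and (iii) in \S\ref{sec:lattices}.

\begin{proof}[Proof of Theorem~\ref{thm:riesz}(i)]
Suppose that $v$ and $\zeta$ exist. For a monotone invariant partition $\Part$ of $F$,
\[
|\Delta(\varphi,\Part)|=|\Delta(\varphi-Sv,\Part)|\ll\zeta(F)+\sum_{E\in\Part}\zeta(E)\ll\sum_{E\in\Part}2\zeta(E).
\]

Conversely, let $\varphi$ be Riesz-almost additive with error $\xi$. By Theorem~\ref{thm:main}, it has an additive realization $v$. Put $\eta=\varphi-Sv$ and $\chi=|\eta|+\xi$. Since $\pi$ acts by lattice automorphisms, $\chi\in\NMaps$. Define
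\[
\zeta(F)=\bigwedge_\Part\sum_{E\in\Part}\chi(E),
\]
where $\Part$ runs over the finitely many monotone invariant partitions of $F$. For each of them,
\[
|\eta(F)|\ll|\Delta(\eta,\Part)|+\sum_{E\in\Part}|\eta(E)|\ll\sum_{E\in\Part}\chi(E).
\]
Hence $|\eta(F)|\ll\zeta(F)\ll\chi(F)$. The map $\zeta$ is equivariant, so it belongs to $\NMaps$.

Finally, let $\Part$ be a monotone invariant partition of $F$, and choose a monotone invariant partition of each $E\in\Part$. Their union is a monotone invariant partition of $F$, by transitivity of $\succeq$. Addition distributes over finite infima, so taking the infimum over all these choices gives $\zeta(F)\ll\sum_{E\in\Part}\zeta(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}(ii)]
Suppose that $v,u,b$ exist, and let $r(F)=b(F)/|F|$. By Lemma~\ref{lem:envelope}, the map $\zeta(F)=r^*(F)S_Fu$ is sub-additive and belongs to $\NMaps$. So (i) applies.

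Conversely, let $v$ and $\zeta$ be as in (i), and put $w_0=\zeta(\{1_G\})$. The partition into singletons gives $\zeta(F)\ll S_Fw_0$ for all $F$. We claim that for every $\epsilon>0$ there is $w\in V^+$ with $\|w\|\leq3\epsilon$ and
\[
\zeta(F)\ll S_Fw\qquad\text{for all sufficiently invariant }F.
\]
If $G$ is finite, then $\zeta(G)=0$ and we take $w=0$. Otherwise, apply Proposition~\ref{prop:average} with $\|\langle\zeta\rangle\|\leq\epsilon$, as \eqref{eq:small} allows. As $\zeta$ is positive and sub-additive, \eqref{eq:average} gives
\[
\zeta(F)\ll S_F\langle\zeta\rangle+\sum_{x\in\partial_LF}\pi(x^{-1})w_0.
\]
The space $\Fix(\pi)$ is a sublattice that generates a dense ideal. So there are $y\in V$ and $z\in\Fix(\pi)$ with $|y|\ll z$ and $\|w_0-y\|\leq\epsilon$. Since $w_0\ll z+|w_0-y|$,
\[
\sum_{x\in\partial_LF}\pi(x^{-1})w_0\ll\frac{|\partial_LF|}{|F|}S_Fz+S_F|w_0-y|.
\]
The claim follows with $w=\langle\zeta\rangle+|w_0-y|+tz$, where $t>0$ and $t\|z\|\leq\epsilon$.

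For $n\geq1$, take $w_n$ as in the claim with $\|w_n\|\leq4^{-n}$. Put
\[
u=\sum_{n\geq0}2^nw_n,\qquad r(F)=\min\{t\geq0:\zeta(F)\ll tS_Fu\}.
\]
The minimum exists because $V^+$ is closed, and $r$ is invariant. Since $w_n\ll2^{-n}u$, we have $r\leq1$, and $r(F)\leq2^{-n}$ for all sufficiently invariant $F$. Thus $b(F)=|F|r(F)$ has the required properties.
\end{proof}

The hypothesis of (ii) holds for trivial representations. It also holds for Koopman representations on $\mathcal C(X)$, with $X$ compact, and on $L^p$ of a probability space. It cannot be dropped.

\begin{example}
Let $\Z$ act on $\ell^1(\Z)$ by $(\pi(g)v)(i)=v(i+g)$, and let $\varphi(F)$ be the indicator of $\{x\in F:x-1\notin F\}$. This map is positive, sub-additive, and in $\NMaps$, so it is Riesz-almost additive. An estimate as in (ii), applied to $F=\{0,\dots,n-1\}$, would give $\sup_i|\varphi(F)(i)-\sum_{x=0}^{n-1}v(i-x)|\to0$. The coordinates $i=0,-1$ force $v(0)=1$, whereas the coordinates $i=n-1,n$ force $v(0)=0$.
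\end{example}

\subsection{When almost additivity implies Riesz-almost additivity}\label{sec:lattices}

In the next proposition, $\pi$ need not be positive. It contains the case of unital representations on bounded functions treated in \cite[Proposition~4.13]{BI2}, where $u$ can be taken to be a constant function.

\begin{proposition}\label{prop:converse}
Let $V$ be a Banach lattice. Suppose that for every norm bounded sequence $(y_n)_n$ in $V$ there is $u\in V$ with $|y_n|\ll\pi(g)u$ for all $n$ and $g$. Then every almost additive $\varphi\in\Maps$ is Riesz-almost additive.
\end{proposition}

\begin{proof}
Let $b\in\NMaps_\R$ be an error bound. For each monotone invariant partition, write $\Delta(\varphi,\Part)=\big(\sum_{E\in\Part}b(E)\big)y_\Part$ with $\|y_\Part\|\leq1$. There are only countably many such partitions. So some $u$ satisfies $|y_\Part|\ll\pi(g)u$ for all $\Part$ and $g$, and then $|y_\Part|\ll A_Eu$ for all $E$. The map $\xi(E)=b(E)A_Eu$ is in $\NMaps$, and $|\Delta(\varphi,\Part)|\ll\sum_{E\in\Part}\xi(E)$.
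\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}(iii)]
Suppose that norm bounded sequences are order bounded, and let $(y_n)_n$ be one of them. The set $\{\pi(g^{-1})y_n:g\in G,\ n\in\N\}$ is countable and norm bounded, so the moduli of its elements have an upper bound $u$. Applying $\pi(g)$ gives $|y_n|\ll\pi(g)u$, and Proposition~\ref{prop:converse} applies.

Conversely, suppose that the two notions coincide for the trivial representation, and let $(y_n)_n$ be norm bounded. As $G$ is infinite, the two-point subsets of $G$ fall into infinitely many classes under right translation. Let $\varphi$ be equal to $y_n$ on the $n$-th class, and to $0$ on all sets with $|F|\neq2$. Then $\varphi\in\NMaps$. So $\varphi$ is almost additive by Theorem~\ref{thm:main}, and hence Riesz-almost additive with some error $\xi$. Splitting a set of the $n$-th class into singletons gives $|y_n|\ll2\xi(\{1_G\})$ for every $n$.
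\end{proof}

Thus the two notions agree in $\mathcal C(X)$, for $X$ compact, and in $L^\infty$. For infinite $G$, they differ in $c_0$, $\ell^p$, and $L^p[0,1]$ for all $p<\infty$, already for the trivial representation.

\section{Ergodic theorems for almost additive set maps}\label{sec:ergodic}

\subsection{A mean ergodic theorem}

\begin{corollary}\label{cor:mean}
Let $G$ be any countable amenable group and $\pi$ a uniformly bounded representation on a Banach space in which the convex hull of every orbit is relatively weakly compact. If $\varphi\in\Maps$ is almost additive, then $\varphi(F)/|F|$ converges in norm, as $F\to G$, to an invariant vector.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\varphi$ has an additive realization $v$. Under these hypotheses, $A_Fv$ converges to an invariant vector by the mean ergodic theorem \cite[Theorem~4.4]{pog}.
\end{proof}

For discrete groups, this removes from \cite[Theorem~5.7]{pog} the requirement that $b$ be a tiling-admissible boundary term. In \cite{BI2} this was done under residual finiteness. In the same way, the pointwise theorem \cite[Theorem~3]{BI2} for maps into $L^p\cap L^\infty$ now applies to almost additive maps over every countable amenable group.

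\subsection{A pointwise ergodic theorem for integrable set maps}

An example in \cite[\S5.2]{BI2} shows that almost additive maps into $L^1$ need not converge almost everywhere. Riesz-almost additivity restores convergence. For $\Z$ and $\Z^d$, pointwise theorems with integrable error terms go back to Derriennic \cite{der} and to Nguyen and Zessin \cite{NZ}. Recall that a F{\o}lner sequence $(F_n)_n$ is {\bf tempered} if $|\bigcup_{i<n}F_i^{-1}F_n|=O(|F_n|)$.

\begin{corollary}\label{cor:pointwise}
Let a countable amenable group $G$ act on a probability space $(\Omega,\mu)$ by measure-preserving transformations, with Koopman representation $\pi(g)f(\omega)=f(g^{-1}\omega)$. Let $\varphi\colon\FSet\to L^1(\mu)$ be bounded, equivariant, and Riesz-almost additive. Then, along every tempered F{\o}lner sequence, $\varphi(F_n)/|F_n|$ converges almost everywhere to an invariant integrable function.
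\end{corollary}

\begin{proof}
The constants generate the dense ideal $L^\infty(\mu)$. By Theorem~\ref{thm:riesz}(ii), there are $v,u\in L^1(\mu)$ and $b\in\NMaps_\R$ such that, almost everywhere,
\[
\Big|\frac{\varphi(F_n)}{|F_n|}-A_{F_n}v\Big|\leq\frac{b(F_n)}{|F_n|}A_{F_n}u\qquad\text{for all }n.
\]
By Lindenstrauss' theorem \cite{lin}, both $A_{F_n}v$ and $A_{F_n}u$ converge almost everywhere to invariant integrable functions. Since $b(F_n)/|F_n|\to0$, the result follows.
\end{proof}

\section{The optimal error in the sequential case}

In this section, $(f_n)_n$ is asymptotically additive if $\inf_f\limsup_n\|f_n-S_nf\|/n=0$, and $f$ is an additive realization if $\|f_n-S_nf\|=o(n)$. We set $f_0=0$ and $S_0=0$.

\subsection{Errors of arbitrary growth}

Suppose that $\sum C_n/n^2<\infty$. The number $B_n$ is a weighted average of the $C_k$ with $k\geq n$, and $(n+1)B_n=C_n+nB_{n+1}$. Hence
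\[
C_n\leq B_n\leq B_{n+1},\qquad\text{and}\qquad B_n/n\text{ decreases to }0.
\]
We first construct an approximate realization adapted to each scale.

\begin{lemma}\label{lem:scale}
Assume \eqref{eq:seq} and $\sum C_n/n^2<\infty$. The vectors $g_k=\frac1k\sum_{j=1}^k(f_j-Uf_{j-1})$ satisfy
\[
\|f_n-S_ng_k\|\leq10\Big(B_k+n\frac{B_k}k\Big)\qquad\text{for all }n,k\geq1.
\]
\end{lemma}

\begin{proof}
Write $\Phi(a,b)=U^af_{b-a}$ for $0\leq a\leq b$. We claim that if $0=a_0<\dots<a_s=n$ and all the gaps are at most $k$, then
\begin{equation}\label{eq:merge}
\Big\|f_n-\sum_{l=1}^s\Phi(a_{l-1},a_l)\Big\|\leq4sB_k.
\end{equation}
Indeed, merge consecutive intervals in pairs until only one is left. After $j$ rounds there are $\lceil s/2^j\rceil$ intervals, each of length at most $2^jk$. The next round makes at most $s/2^j$ merges, each costing at most $2C_{2^jk}$ by \eqref{eq:seq}. The total cost is at most $2s\sum_{j\geq0}2^{-j}C_{2^jk}$. Splitting the series for $B_k$ into dyadic ranges gives $B_k\geq\frac12\sum_{j\geq0}2^{-j}C_{2^jk}$, which proves \eqref{eq:merge}.

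For a residue $\rho$ modulo $k$, let $t_\rho(i)$ be the least integer greater than $i$ in the class $\rho$. Then $S_ng_k$ is the average over $\rho$ of
\[
\Sigma_\rho=\sum_{i=0}^{n-1}\big(\Phi(i,t_\rho(i))-\Phi(i+1,t_\rho(i))\big).
\]
Let $a_0=0$, and let $a_1<\dots<a_s$ be the positive integers in the class $\rho$, up to the first one that is at least $n$. Then $s\leq n/k+2$, and the sum telescopes to
\[
\Sigma_\rho=\sum_{l=1}^{s-1}\Phi(a_{l-1},a_l)+\big(\Phi(a_{s-1},a_s)-\Phi(n,a_s)\big).
\]
The last bracket is within $2C_k$ of $\Phi(a_{s-1},n)$. By \eqref{eq:merge}, $\|f_n-\Sigma_\rho\|\leq2C_k+4(n/k+2)B_k$. Averaging over $\rho$ finishes the proof.
\end{proof}

To combine the scales, we refine the completeness argument of \cite{cuneo}. The scales are selected by the discretization of quasi-concave functions familiar from real interpolation theory (see \cite{BK}). The real examples below are modeled on those for nearly sub-additive sequences \cite{dBE,FR}.

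\thmthree*

\begin{proof}
\emph{The upper bound in} (ii). Let $k_0=1$, and let $k_{j+1}$ be the least $k>k_j$ such that
\[
B_k\geq2B_{k_j}\qquad\text{and}\qquad\frac{B_k}k\leq\frac{B_{k_j}}{2k_j}.
\]
It exists because $B_k\to\infty$ and $B_k/k\to0$. Put $\alpha_j=B_{k_j}$, $\beta_j=B_{k_j}/k_j$, and $d_j=g_{k_{j+1}}-g_{k_j}$. By Lemma~\ref{lem:scale},
\[
\|S_nd_j\|\leq15(\alpha_{j+1}+n\beta_j)\qquad\text{for all }n.
\]
With $m=\lceil\alpha_{j+1}/\beta_j\rceil$, define $h_j=\frac1mS_md_j$ and $u_j=\frac1m\sum_{i=0}^{m-1}S_id_j$. Then
\[
d_j=h_j+(u_j-Uu_j),\qquad\|h_j\|\leq30\beta_j,\qquad\|u_j\|\leq30\alpha_{j+1}.
\]
The series $f=g_{k_0}+\sum_{j\geq0}h_j$ converges, and for every $J\geq0$,
\[
f-g_{k_J}=\sum_{j\geq J}h_j-\sum_{j<J}(u_j-Uu_j).
\]
We have $\sum_{j\geq J}\beta_j\leq2\beta_J$ and $\sum_{j<J}\alpha_{j+1}\leq2\alpha_J$, and also $\|S_n(u_j-Uu_j)\|\leq2\|u_j\|$. Together with Lemma~\ref{lem:scale}, this gives
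\begin{equation}\label{eq:allJ}
\|f_n-S_nf\|\leq130\,\alpha_J+70\,n\beta_J\qquad\text{for all }n\text{ and }J.
\end{equation}
Given $n$, choose $j$ with $k_j\leq n<k_{j+1}$, and let $k=k_{j+1}-1\geq n$. By minimality of $k_{j+1}$, one of two cases occurs.
\begin{itemize}
\item $B_k<2\alpha_j$. Then $\alpha_{j+1}\leq2B_k\leq4B_n$ and $n\beta_{j+1}\leq B_n$. So \eqref{eq:allJ} with $J=j+1$ gives the bound $590B_n$.
\item $B_k/k>\beta_j/2$. Then $n\beta_j\leq2B_n$ and $\alpha_j\leq B_n$. So \eqref{eq:allJ} with $J=j$ gives the bound $270B_n$.
\end{itemize}

\emph{Part} (i) \emph{and the lower bound in} (ii). Let
\[
t_n=\sum_{1\leq k<n}\frac{C_{\lceil k/2\rceil}}{k(k+1)},\qquad f_n=n\,\theta(t_n),
\]
where $\theta\colon\R\to\R$ is $1$-Lipschitz. For $k<n+m$ we have $C_{\lceil k/2\rceil}\leq C_{\max\{n,m\}}$. Therefore
\[
|f_{n+m}-f_n-f_m|\leq n(t_{n+m}-t_n)+m(t_{n+m}-t_m)\leq C_{\max\{n,m\}}\Big(\frac m{n+m}+\frac n{n+m}\Big),
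\]
and \eqref{eq:seq} holds. The terms $k=2j-1$ and $k=2j$ of the series add up to $2C_j/(4j^2-1)$. So $(t_n)_n$ is bounded exactly when $\sum C_j/j^2<\infty$.

A real sequence is asymptotically additive if and only if $f_n/n$ has a finite limit, and that limit is its only realization. In the divergent case, $\theta(t)=t$ proves (i). In the convergent case, take $\theta(t)=t_\infty-t$, where $t_\infty=\lim t_n$. The realization is then $0$, and
\[
f_n\geq n\sum_{j\geq n}\frac{2C_j}{4j^2-1}\geq\frac{B_n}2.
\]

\emph{Part} (iii). Suppose that $C_n\leq C$ and, without loss of generality, that $\omega_n\geq1$. Put
\[
\omega_n'=\inf_{k\geq1}\omega_k\max\big\{1,\sqrt{n/k}\big\}.
\]
Then $1\leq\omega_n'\leq\omega_n$, the sequence $(\omega_n')_n$ is non-decreasing and tends to infinity, and $\omega_k'\leq\omega_n'\sqrt{k/n}$ for $k\geq n$. We apply (ii) with $C\omega_n'$ in place of $C_n$. The corresponding $B_n$ is at most $C\omega_n'\sqrt n\sum_{k\geq n}k^{-3/2}\leq3C\omega_n$.
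\end{proof}

\begin{remark}
Suppose that $C_n=o(n)$ and $\sum C_n/n^2=\infty$, as for $C_n=n/\log(n+2)$. Then $t_{n+1}-t_n\to0$, so the choice $\theta=\sin$ makes $f_n/n$ bounded and divergent. Thus \cite[Question~6.4]{BI2} has a negative answer even when $\sup_n|f_n|/n<\infty$.
\end{remark}

\subsection{A quasi-Bernoulli measure that is not Gibbs}

Let $T$ be the shift on $X=\{0,1\}^\Z$, and let $Uf=f\circ T$. For a word $u$ of length $n$, put $[u]=\{x:x_0\cdots x_{n-1}=u\}$. A probability measure $\mu$ is {\bf quasi-Bernoulli} if, for some $D\geq1$ and all words $u,v$,
\[
D^{-1}\mu[u]\,\mu[v]\leq\mu[uv]\leq D\,\mu[u]\,\mu[v].
\]
It is {\bf Gibbs} for $f\in\mathcal C(X)$ if, for some $P\in\R$, the quantity $\log\mu[x_0\cdots x_{n-1}]-S_nf(x)+nP$ is bounded uniformly in $n$ and $x$. A function $f\in\mathcal C(X)$ has the {\bf Bowen property} if $|S_nf(x)-S_nf(y)|$ is bounded uniformly in $n$ and in all $x,y$ with $x_0\cdots x_{n-1}=y_0\cdots y_{n-1}$. The same definitions apply to the one-sided shift.

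Our construction uses nested brackets, as in Krieger's Dyck shift \cite{krieger}. A marker carries a charge that can be read from either of two distant brackets. A word can thus determine the charges of all but one of its markers, while a continuous function cannot read a sufficiently distant bracket.

Consider the six letters $o,\ \star,\ \langle_+,\ \langle_-,\ \rangle_+,\ \rangle_-$. The {\bf blocks} are the words generated from the empty word by the operations
\[
W\longmapsto W(\sigma,k)=\langle_\sigma\ o^k\ W\star W\ o^k\ \rangle_\sigma,\qquad\sigma\in\{+1,-1\},\ k\geq0.
\]
In a block, the brackets are properly nested and matching brackets have the same sign. Each star has an innermost enclosing pair of brackets, and different stars have different pairs. The {\bf charge} of a star is the sign of its pair, and all other letters have charge $0$. The two copies of $W$ inside $W(\sigma,k)$ keep their charges, and the star between them has charge $\sigma$.

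Enumerate the letters as $a_1,\dots,a_6$, and encode them by $\tau(a_i)=1^i0^{7-i}$. In a coded block $\tau(W)$, give the charge of each letter to the first symbol of its codeword, and charge $0$ to the other six symbols. Let $\mathcal L$ be the set of non-empty binary words that occur in coded blocks. It contains $0$ and $1$, and it is closed under taking non-empty subwords.

\begin{lemma}\label{lem:charge}
The total charges of any two occurrences of a word $u\in\mathcal L$ in coded blocks differ by at most $6$.
\end{lemma}

\begin{proof}
First consider an occurrence, in a block, of a word $w$ in the six letters. Reading to the left from a star, the opening bracket of its pair is found at the first moment when more opening than closing brackets have been read. The closing bracket is found symmetrically. So $w$ alone determines whether one of these two brackets lies inside the occurrence, and in that case $w$ determines the charge of the star.

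For any remaining star, its pair encloses the whole occurrence. If there were two such stars, each would lie inside the pair of the other, so their innermost pairs would coincide. This is impossible. Hence the total charges of two occurrences of $w$ differ by at most $2$.

In a coded block, the boundaries between codewords are exactly the midpoints of the subwords $01$. If $u$ does not contain $01$, each of its occurrences lies within one codeword and has total charge in $[-1,1]$. Otherwise, cut $u$ at its first and last boundaries to get $u=u'\tau(w)u''$. This decomposition depends only on $u$. In any occurrence, each of $u'$ and $u''$ lies within one codeword, and the middle part comes from an occurrence of $w$ in a block. Each of the three parts contributes at most $2$ to the difference.
\end{proof}

For $u\in\mathcal L$, let $q_0(u)$ be the largest total charge of an occurrence of $u$. We extend this to all binary words by an infimal convolution:
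\[
q(u)=\min\Big\{\sum_{i=1}^sq_0(u_i):u=u_1\cdots u_s,\ u_i\in\mathcal L\Big\}.
\]
The empty word is given the value $0$.

\begin{lemma}\label{lem:quasi}
For all binary words $u,v$, we have $q(uv)\leq q(u)+q(v)\leq q(uv)+12$. If an occurrence of $u$ in a coded block has total charge $c$, then $c\leq q(u)\leq c+6$.
\end{lemma}

\begin{proof}
Concatenating factorizations gives the first inequality. For the second, take an optimal factorization of $uv$. The cut between $u$ and $v$ splits at most one factor, say into $u'v'$. Applying Lemma~\ref{lem:charge} to the two parts of an occurrence of $u'v'$ gives $q_0(u')+q_0(v')\leq q_0(u'v')+12$, as required.

Finally, a factorization of $u$ splits the given occurrence into occurrences of the factors, so $c\leq\sum_iq_0(u_i)$. Hence $c\leq q(u)\leq q_0(u)\leq c+6$.
\end{proof}

Fix $f\in\mathcal C(X)$. Let $W$ be a block, and let $c_0,\dots,c_{\ell-1}$ be the charges of the symbols of $\tau(W)$. For $x\in[\tau(W)]$ and $0\leq t\leq\ell$, define
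\[
D_{W,x}(t)=\sum_{i=0}^{t-1}\big(f(T^ix)-c_i\big),\qquad
m(W)=\inf_{x\in[\tau(W)]}\Big(\max_tD_{W,x}(t)-\min_tD_{W,x}(t)\Big).
\]

\begin{lemma}\label{lem:growth}
For every block $W$ there are $\sigma$ and $k$ with $m(W(\sigma,k))\geq m(W)+\frac12$.
\end{lemma}

\begin{proof}
Let $\ell=|\tau(W)|$ and $N=2\ell+7$. Let $y\in X$ carry $\tau(W\star W)$ on $[0,N)$, and infinitely many copies of $\tau(o)$ on both sides. Give the two copies of $\tau(W)$ their charges, and for the moment give charge $0$ to the seven central symbols. Call these charges $c_0',\dots,c_{N-1}'$, and put
\[
D(t)=\sum_{i=0}^{t-1}\big(f(T^iy)-c_i'\big),\qquad0\leq t\leq N.
\]
Both $y$ and $T^{\ell+7}y$ belong to $[\tau(W)]$. So $D$ has oscillation at least $m(W)$ on each of $I=[0,\ell]$ and $J=[\ell+7,N]$, and therefore
\[
\big(\max_JD-\min_ID\big)+\big(\max_ID-\min_JD\big)\geq2m(W).
\]
Choose $\sigma=-1$ if the first bracket is at least $m(W)$, and $\sigma=+1$ otherwise. Giving the charge $\sigma$ to the central star replaces $D$ by a function $D^\sigma$, which equals $D$ on $I$ and $D-\sigma$ on $J$. By the choice of $\sigma$, there are $t,t'\in[0,N]$ with
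\[
D^\sigma(t)-D^\sigma(t')\geq m(W)+1.
\]

By continuity of $f$, there is $k$ such that $\sum_{i=0}^{N-1}|f(T^iz)-f(T^iy)|\leq\frac12$ whenever $z$ agrees with $y$ on $[-7k,N+7k)$. Let $W'=W(\sigma,k)$ and $a=7(k+1)$. For every $x\in[\tau(W')]$, the point $z=T^ax$ has this property. Hence
\[
D_{W',x}(a+t)-D_{W',x}(a+t')\geq D^\sigma(t)-D^\sigma(t')-\tfrac12\geq m(W)+\tfrac12.\qedhere
\]
\end{proof}

\thmfour*

\begin{proof}
It is enough to treat the two-sided shift, since potentials on the one-sided shift lift to it and measures project from it. Let $q$ be as above. Suppose that $f\in\mathcal C(X)$ and $\|f_n-S_nf\|_\infty\leq M$ for all $n$. For a block $W$, a point $x\in[\tau(W)]$, and $0\leq t'<t\leq|\tau(W)|$, Lemma~\ref{lem:quasi} gives
\[
|D_{W,x}(t)-D_{W,x}(t')|\leq|S_{t-t'}f(T^{t'}x)-f_{t-t'}(T^{t'}x)|+6\leq M+6.
\]
So $m(W)\leq M+6$ for all blocks. But iterating Lemma~\ref{lem:growth} from the empty block makes $m(W)$ arbitrarily large. This contradiction proves the first assertion.

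Next, suppose that $f$ is an additive realization with the Bowen property, with constant $M$. We argue as in \cite{HS}. Put $h_n=f_n-S_nf$. If $T^ny=y$, then $|h_{jn}(y)-jh_n(y)|\leq12j$ for all $j$. Dividing by $j$ and letting $j\to\infty$ gives $|h_n(y)|\leq12$. Every $x$ agrees on $[0,n)$ with such a point $y$, so $\|h_n\|_\infty\leq12+M$ for all $n$. This contradicts the first assertion.

It remains to construct the measure. This is a standard step (cf.\ \cite{barreira,mummert}). The sums $Q_n=\sum_{|u|=n}e^{q(u)}$ satisfy $Q_{n+m}\leq Q_nQ_m\leq e^{12}Q_{n+m}$. By Fekete's lemma, there is $P\in\R$ with $e^{nP}\leq Q_n\leq e^{nP+12}$ for all $n\geq0$. Choose a word $w$ of length $N$ with probability $e^{q(w)}/Q_N$. By Lemma~\ref{lem:quasi}, the probability that a word $u$ of length $n$ occurs at a given position $i\in[0,N-n]$ lies between $e^{-24}$ and $1$ times $e^{q(u)}Q_iQ_{N-n-i}/Q_N$.

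Extend $w$ periodically and shift it by a uniformly random amount. This defines an invariant measure on $X$. Any weak-$*$ limit point $\mu$ of these measures, as $N\to\infty$, is invariant and satisfies
\[
e^{-36}\leq\frac{\mu[u]}{e^{q(u)-|u|P}}\leq e^{24}\qquad\text{for every word }u.
\]
Thus $\mu$ is fully supported and quasi-Bernoulli. If it were Gibbs for a continuous $f$, with constant $P'$, then $f_n-S_n(f+P-P')$ would be uniformly bounded, which is impossible.
\end{proof}

\begin{remark}
Let $\mu$ be any fully supported quasi-Bernoulli measure, and let $\omega_n\to\infty$. By Theorem~\ref{thm:rate}(iii), there is a continuous $f$ with $\log\mu[x_0\cdots x_{n-1}]=S_nf(x)+O(\omega_n)$, uniformly in $x$. So $\mu$ is weak Gibbs with constants that grow as slowly as we wish. By Theorem~\ref{thm:gibbs}, this cannot be improved in general.
\end{remark}

\begin{remark}
Theorem~\ref{thm:gibbs} also limits Theorem~\ref{thm:main}. For $F\in\mathcal F(\Z)$, let $\varphi(F)$ be the sum of $f_{a'-a}\circ T^a$ over the maximal intervals $[a,a')$ of $F$, and let $b(F)$ be $12$ times the number of these intervals. Then $b\in\NMaps_\R$ is an error bound for $\varphi$, valid even for all partitions. Yet no $v\in\mathcal C(X)$ satisfies $\|\varphi(F)-S_Fv\|_\infty=O(b(F))$.
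\end{remark}

\end{document}
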